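\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[margin=80pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title[Small Lie algebras via a three-term recurrence]{Small Lie algebras in the Verlinde category via a three-term recurrence}
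\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of Newton's theorem on simple based Lie algebras of length at most 3 in the Verlinde category, and on subalgebras of principal images of simple Lie algebras. The Jacobi identity is analysed with the three-term recurrence for $6j$-symbols, and no computer algebra is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p\geq5$. The Verlinde category $\Ver_p$ is obtained by semisimplifying the tilting modules of $\SL_2$. The image of $\fsl_2$ is the Lie algebra of the fundamental group of $\Ver_p$, and it acts on every object. A Lie algebra $\fg$ in $\Ver_p$ is \textbf{based} if this action on $\fg$ is the adjoint action through a homomorphism to $\fg$. If $G$ is a simple algebraic group and $\phi:\SL_2\to G$ makes $\Lie(G)$ a tilting module, then the image $\Lie_p(G,\phi)$ of $\Lie(G)$ is an example.

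Our purpose is to give a new proof of the main theorem of \cite{Ne}.

\begin{thm}[Newton]\label{ThmMain}
Let $\fg$ be a based Lie algebra in $\Ver_p$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\fg$ is simple of length at most 3 and does not lie in $\sVec$, or
\item $\fg$ is a subalgebra of $\Lie_p(G',\phi')$, with $G'$ simple and $\phi'$ principal.
\end{enumerate}
Then there are a simple algebraic group $G$ and a morphism $\phi:\SL_2\to G$ with $\fg\cong\Lie_p(G,\phi)$.
\end{thm}

The length 2 case had been conjectured in \cite[Conjecture~4.4]{CEO}. The proof in \cite{Ne} expands the Jacobi identity in explicit $6j$-symbols. It relies on Gr\"obner bases over $\mathbb Z$, a search through small cases, machine-computed brackets in types $E_6,E_7,E_8$, and the computational classification of subalgebras in type $A$ from \cite{CEN}. We use none of these. Three observations replace them.

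First, every algebra in (a) carries an invariant form. In length 3 this leaves four structure constants, whose squares satisfy linear equations. Second, the $6j$-symbols enter only as eigenvectors of a tridiagonal matrix, and only a few coordinates near the ends of each eigenvector matter. For example, the generic case of length 3 is excluded by subtracting two equations, in Section~\ref{SecMixed}. Third, once (a) is known, only subalgebras of length at least 4 matter in (b). In type $E$ these are detected by multiplying functions on the Dynkin diagram. The numerical work that remains is recorded in two tables which can be checked by hand.

The translation of the Jacobi identity into $6j$-symbols comes from \cite{CEN,Ne}, and the lists of algebras, including the subregular $E_8$ example, are those of \cite{Ne}. The reductions in Steps 1--3 and 5 of Proposition~\ref{PropGood} have counterparts in \cite[\S\S4--5]{Ne}, and Proposition~\ref{PropTypeA} is a weak form of \cite[Proposition~4.2.2]{CEN}. All of these are proved afresh here. The recurrence is classical \cite{SG}, as is the study of principal subalgebras through their action on simple root vectors \cite{Dy}.

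Section~\ref{SecRec} treats the recurrence and Section~\ref{SecBased} applies it to based Lie algebras. Section~\ref{SecSub} reduces Theorem~\ref{ThmMain} to a classification in lengths 2 and 3, which occupies Sections~\ref{SecTwo} and~\ref{SecThree}.

\section{$\SL_2$ recoupling}\label{SecRec}

\subsection{Spins}
The simple objects of $\Ver_p$ are the images $L_0,\dots,L_{p-2}$ of the modules $V_n$ of dimension $n+1$. They are self-dual, and the invertible ones are $L_0$ and $L_{p-2}$. We say that $L_n$ has \textbf{spin} $n/2$. A triple of spins is \textbf{admissible} if it satisfies the triangle inequalities and its sum is an integer at most $p-2$. The trilinear forms on three simple objects make up a line if their spins are admissible, and vanish otherwise. In the admissible case, non-zero invariant trilinear forms on the corresponding $V_n$ remain non-zero in $\Ver_p$. The braiding acts on the spin $u$ summand of $L_{2j}^{\otimes2}$ by $(-1)^{2j-u}$.

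We write morphisms in element notation, as in \cite[\S2.1]{AC}. The action of $L_2$, the image of $\fsl_2$, is written $t\cdot v$. It is non-zero on each non-invertible simple object. We scale the invariant form $\langle\,,\rangle$ on $\fsl_2$ so that the Casimir $\sum t_\alpha t^\alpha$ acts on spin $j$ by $C_j=j(j+1)$. Since $C_j-C_{j'}=(j-j')(j+j'+1)$, distinct spins with integer difference have distinct Casimir values in $\bk$.

\subsection{Four-point spaces}
Let $H=\Hom(L_{2j_1}\otimes\cdots\otimes L_{2j_4},\unit)$, and let $K_{ab}$ be the operator on $H$ given by the Casimir of the factors $a,b$. Then
\[K_{12}+K_{13}+K_{23}=\Sigma,\qquad\text{where }\Sigma=C_{j_1}+C_{j_2}+C_{j_3}+C_{j_4}.\]
The space $H$ has a basis $e_u$ with $K_{12}e_u=C_ue_u$. Here $u=u_0,u_0+1,\dots,N$ runs over the spins for which $(j_1,j_2,u)$ and $(j_3,j_4,u)$ are admissible.

\begin{lemma}\label{LemTri}
The matrix of $K_{13}$ in this basis is tridiagonal. The product of its two entries linking $u-1$ and $u$ is the non-zero scalar
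\[\gamma_u=\frac{(u^2-(j_1-j_2)^2)(u^2-(j_1+j_2+1)^2)(u^2-(j_3-j_4)^2)(u^2-(j_3+j_4+1)^2)}{4u^2(4u^2-1)}.\]
In particular, $K_{12}$ and $K_{13}$ have no common eigenvector if $\dim H\geq2$.
\end{lemma}

\begin{proof}
In characteristic zero this is the three-term recurrence for $6j$-symbols \cite{SG}; see \cite{Kh} for its formulation as an eigenvalue problem. If $(j_1,j_2,u)$ is admissible, then $C_u$ differs modulo $p$ from the other Casimir values on $V_{2j_1}\otimes V_{2j_2}$. So $V_{2u}$ splits off over $\mathbb Z_{(p)}$, and the matrix entries in $\Ver_p$ are reductions of those in characteristic zero. For $u_0<u\leq N$, admissibility shows that every linear factor of $\gamma_u$ is a unit modulo $p$.
\end{proof}

Suppose now that $j_1=j_2$, and let $\tau$ exchange the first two factors. It preserves each line $\bk e_u$ and conjugates $K_{13}$ to $K_{23}$. Hence the diagonal entries of $K_{13}$ are $(\Sigma-C_u)/2$. Define polynomials by
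\begin{equation}\label{EqRec}
R_{u_0-1}=0,\qquad R_{u_0}=1,\qquad R_{u+1}(\lambda)=(\lambda+C_u/2)R_u(\lambda)-\gamma_uR_{u-1}(\lambda).
\end{equation}
After rescaling the $e_u$, an eigenvector of $K_{13}-\Sigma/2$ with eigenvalue $\lambda$ has coordinates $\mu R_u(\lambda)$ with $\mu\neq0$. For such $\lambda$ we have $R_{N+1}(\lambda)=0$, and therefore $R_N(\lambda)\neq0$.

If also $j_3=j_4$ and $p\geq7$, put $A=C_{j_1}$ and $B=C_{j_3}$. Then $u_0=0$, $R_1=\lambda$, and
\begin{equation}\label{EqR3}
\begin{split}
R_3(\lambda)&=\lambda^3+4\lambda^2+\tfrac45(3+A+B-3AB)\lambda-4AB,\\
R_3(-A)&=-\tfrac15A(A-2)(5A-12B-6).
\end{split}
\end{equation}
If $N\in\{1,2\}$ then $R_3$ vanishes at every eigenvalue, because $\gamma_2=0$ when $N=1$. So statements about the $e_3$-coordinate remain valid when $e_3$ is absent.

\begin{lemma}\label{LemEnds}
Let $j_1=j_2$ and $\lambda\neq\lambda'$. Let $\sum f_ue_u\neq0$ be a sum of two vectors on which $K_{13}-\Sigma/2$ acts by $\lambda$ and $\lambda'$ respectively, one of which may be zero. Put $\sigma=\lambda+\lambda'$, $\ell_u=\lambda+C_u/2$ and $\ell_u'=\lambda'+C_u/2$. Provided the indices below lie between $k=u_0$ and $N$:
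\begin{enumerate}[label=(\roman*)]
\item if $f_{k+1}=f_{k+3}=0$, then $\ell_k\ell'_k(\sigma+(k+2)^2)+(2k+3)\gamma_{k+1}=0$;
\item if $f_{N-1}=f_{N-3}=0$, then $\ell_N\ell'_N(\sigma+(N-1)^2)-(2N-1)\gamma_N=0$;
\item if $f_N=f_{N-2}=0$, then $\sigma+N^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R_{k+1}=\ell_k$ and $R_{k+3}=\ell_{k+2}(\ell_{k+1}\ell_k-\gamma_{k+1})-\gamma_{k+2}\ell_k$. In (i) the determinant $R_{k+3}(\lambda)\ell'_k-R_{k+3}(\lambda')\ell_k$ vanishes, and it equals $\lambda-\lambda'$ times the stated expression. Part (ii) is the same calculation with the recurrence run downwards from $N$. Read in that direction, the coordinates at $N$ and $N-2$ are, up to normalisation, $1$ and $\ell_N\ell_{N-1}-\gamma_N$. So in (iii) we get $0=\ell_N\ell_{N-1}-\ell_N'\ell'_{N-1}=(\lambda-\lambda')(\sigma+N^2)$.
\end{proof}

\section{Based Lie algebras and invariant forms}\label{SecBased}

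We use only antisymmetry and the Jacobi identity. If a based Lie algebra is not in $\sVec$, the homomorphism from $L_2$ is non-zero, and we call its image $M_0$. Every subobject is stable under $M_0$.

\subsection{The Jacobi identity}\label{SecJac}
Let $\fg=\bigoplus M_i$ be a Lie algebra with each $M_i$ simple. By the \textbf{identity $(iijl)$} we mean the component $M_i\otimes M_i\otimes M_j\to M_l$ of
\[[[v,w],v']-[[v',w],v]=[[v,v'],w].\]
As $M_l$ is self-dual, this is an equation in a space $H$ with $j_1=j_2$. Its left side is $F-\tau F$, where $F$ is the first term.

Split $F$ according to the summand through which $[v,w]$ passes. The part passing through a summand of spin $z$ is zero if one of its two brackets is zero. Otherwise it is an eigenvector of $K_{13}$ with eigenvalue $C_z$. Similarly, the part of the right side passing through a summand of spin $u$ is a multiple of $e_u$.

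When $M_i$ has integer spin, $\tau e_u=(-1)^ue_u$. We then call an odd integer $u$ \textbf{free} if no summand of spin $u$ contributes to the right side. Thus \emph{the $e_u$-coordinate of $F$ vanishes for every free $u$}.

\begin{lemma}\label{LemElem}
\begin{enumerate}[label=(\roman*)]
\item Let $\theta\neq0$ be a trilinear form on non-invertible simple objects $M,M',M''$. Up to a scalar, the only linear relation among $\theta(t\cdot u,v,w)$, $\theta(u,t\cdot v,w)$ and $\theta(u,v,t\cdot w)$ is that their sum is zero.
\item Let $M$ be simple of integer spin. If $D:Z\otimes M\to\fso(M)$ satisfies $D(z,v)v'=D(z,v')v$, then $D=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), work in $H=\Hom(L_2\otimes M\otimes M'\otimes M'',\unit)$. The spins in $M'\otimes M''$ form a string of length at least 2 containing the spin of $M$, so $\dim H\geq2$. The first two maps are eigenvectors of $K_{12}$ and $K_{13}$, so they are independent by Lemma~\ref{LemTri}. For (ii), the form $\langle D(z,v)v',v''\rangle$ is symmetric in $v,v'$ and skew in $v',v''$, and hence zero.
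\end{proof}

Call a based Lie algebra \textbf{good} if it has a non-degenerate invariant symmetric form and an orthogonal decomposition $M_0\oplus M_1\oplus\cdots$ into simple objects, where each $M_i$ with $i\geq1$ has integer spin at least 2.

\begin{prop}\label{PropGood}
A simple based Lie algebra $\fg\notin\sVec$ of length at most 3 is good.
\end{prop}

\begin{proof}
We may assume $\fg=M_0\oplus\fm$, where $\fm$ is $M_1$ or $M_1\oplus M_2$. Let $\pi$ be the projection to $M_0$. The map $\omega=\pi\circ[\,,]$ on $\fm\otimes\fm$ is non-zero, since $\fm$ is not an ideal. By antisymmetry, $\omega$ vanishes on $M_i\otimes M_i$ unless $M_i$ has integer spin.

\emph{Step 1: no summand is invertible.} If $\fm\in\sVec$ then $\omega=0$. So suppose that $M_2$ is invertible and $M_1$ is not. The only bracket which can have a component in $M_2$ is $M_1\otimes M_1\to M_2$. This requires that $M_2=L_0$ and that $M_1$ has non-integer spin, which gives $\omega=0$. Hence $M_0\oplus M_1$ is an ideal, a contradiction.

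\emph{Step 2: at most one summand has non-integer spin.} Otherwise $[\fm,\fm]\subseteq M_0$ and $[M_i,M_i]=0$ for $i=1,2$, so $\omega\neq0$ on $M_1\otimes M_2$. We may assume that the spin of $M_2$ exceeds that of $M_1$ by 0 or 1. In the identity $(2212)$ the right side is zero and $F$ is an eigenvector of $K_{13}$. As $F=\tau F$, it is also an eigenvector of $K_{23}$, and so of $K_{12}$. But $H$ contains $e_0,e_1$ if the spins are equal and $e_1,e_2$ if not, contradicting Lemma~\ref{LemTri}.

\emph{Step 3: we may assume that $\omega$ vanishes between non-isomorphic summands.} The only case to consider is that of consecutive integer spins. Say $M_1$ has even spin and $M_2$ has odd spin, and put $\fh=M_0\oplus M_2$. By antisymmetry, $[\fh,\fh]$ and $[M_1,M_1]$ lie in $\fh$. Write $[w,v]=D(w,v)+\rho(w)v$ for $w\in\fh$ and $v\in M_1$, with $D(w,v)\in\fh$ and $\rho(w)v\in M_1$. The $M_1$-component of the Jacobi identity gives
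\[\rho(D(w,v))v'=\rho(D(w,v'))v.\]
The spins of $\fh$ are odd, so $\rho(\fh)\subseteq\fso(M_1)$, and Lemma~\ref{LemElem}(ii) gives $\rho D=0$. Now $\rho$ is injective on $M_0$. If $M_2\not\cong L_2$, then $\ker\rho\subseteq M_2$. If $M_2\cong L_2$, then $\ker\rho$ is a complement to $M_0$ in $\fh$, and we choose it as $M_2$. In both cases $\pi D=0$.

\emph{Step 4: the form.} By Steps 1 and 3, there is a unique bilinear form on $\fg$, vanishing between non-isomorphic summands, with
\[\langle t\cdot v,w\rangle=\langle t,\pi[v,w]\rangle\qquad(t\in M_0).\]
It is symmetric because the bracket is antisymmetric. Put $\beta(u,v,w)=\langle[u,v],w\rangle$. Applying $\langle t,\pi(-)\rangle$ to the Jacobi identity gives
\[\beta(v,w,t\cdot u)+\beta(w,u,t\cdot v)+\beta(u,v,t\cdot w)=0.\]
On any three summands, the three cyclic shifts of $\beta$ are multiples of a single form $\theta$, so they are equal by Lemma~\ref{LemElem}(i). The form $\langle\,,\rangle$ is therefore invariant. Its radical is an ideal not containing $M_0$, and so is zero. Bilinear forms on a simple object of non-integer spin are skew, so by Step 2 all spins are integers. Choose the decomposition to be orthogonal.

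\emph{Step 5: $M_0$ is the only summand of spin 1.} Suppose $M_1\cong L_2$ and $M_2\not\cong L_2$. Then $\fh=M_0\oplus M_1$ is a subalgebra, since $\Lambda^2L_2=L_2$, and it acts on $\fh^\perp=M_2$. As $\fgl(M_2)$ is multiplicity-free, this action has a non-zero kernel, which is a proper ideal of $\fg$.

It remains to exclude $\fg=W\otimes L_2$ with $\dim W\geq2$. Here the bracket is the bracket of $L_2$ tensored with a commutative product on $W$. By Lemma~\ref{LemElem}(i), the three terms in the Jacobi identity of $L_2$ satisfy no other relation. So the Jacobi identity of $\fg$ says that $W$ is associative. Then $W$ has a non-zero proper ideal, and so does $\fg$.
\end{proof}

\subsection{Sum rules}
Let $\fg$ be good, with the form on $M_0$ normalised as in Section~\ref{SecRec}. Write $x_i$ for the spin of $M_i$, and put $I_i=(2x_i+1)C_{x_i}$. Let $\beta_{ijk}$ be the restriction of the alternating form $\langle[u,v],w\rangle$ to $M_i\otimes M_j\otimes M_k$. Note that $\beta_{iik}=0$ unless $x_k$ is odd, and that $\beta_{0ij}=0$ for $i\neq j$.

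Let $-w_{ijk}$ be the complete contraction of $\beta_{ijk}$ with itself. If we regard $\beta_{ijk}$ as a scalar by fixing a generator of its Hom space, then $w_{ijk}$ is a fixed non-zero multiple of $\beta_{ijk}^2$. It is symmetric in $i,j,k$, and $w_{0ii}=I_i$ is the trace of the Casimir on $M_i$.

\begin{lemma}\label{LemSum}
In the identity $(iijj)$, the coordinates of $F$ are proportional to $\sum_kw_{ijk}R_u(\lambda_k)$, where $\lambda_k=C_{x_k}-C_{x_i}-C_{x_j}$. Moreover,
\begin{equation}\label{EqSum}
\sum_kw_{ijk}\lambda_k=-\tfrac13I_iI_j.
\end{equation}
\end{lemma}

\begin{proof}
We have $F=\langle[v,w],[v',w']\rangle$. Evaluate on $E=\sum v\otimes v^*\otimes w\otimes w^*$, the product of the coevaluations of $M_i$ and $M_j$. This kills $e_u$ exactly when $u>0$, and it sends the part of $F$ passing through $M_k$ to $-w_{ijk}$. The first claim follows.

Next apply $K_{13}-\Sigma/2=2\sum t_\alpha\otimes1\otimes t^\alpha\otimes1$ to the identity, and evaluate on $E$. Moving $t_\alpha$ from $v$ to $v^*$ changes the sign, so $F$ and $-\tau F$ contribute equally. We obtain
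\[-\sum_kw_{ijk}\lambda_k=\sum_\alpha\langle\eta_i(t_\alpha),\eta_j(t^\alpha)\rangle,\qquad\eta_i(t)=\sum_v[t\cdot v,v^*].\]
The morphism $\eta_i$ lands in $M_0$, the only summand of spin 1, and $\langle t',\eta_i(t)\rangle=\operatorname{tr}_{M_i}(t't)=\frac13I_i\langle t',t\rangle$. So the right side is $I_iI_j/3$.
\end{proof}

\section{Images of ordinary Lie algebras and their subalgebras}\label{SecSub}

\subsection{Images in $\Ver_p$}\label{SecImages}
Suppose $\phi$ makes $\Lie(G)$ a tilting module with the character of $\bigoplus V_{2m}$, where the $m$ are integers less than $p$. By the character formula for tilting modules, the spins of $\Lie_p(G,\phi)$ are found by deleting each $m=(p-1)/2$, and deleting each $m>(p-1)/2$ together with one copy of $p-1-m$. We use two instances.
\begin{enumerate}
\item Let $\phi$ be principal and let $p$ exceed the Coxeter number $h$. Then $\Lie(G)$ is tilting and the $m$ are the exponents of $G$ \cite[\S3.2]{CEN}. We write $\Lie_p(G)$ for the image. This is the setting of Theorem~\ref{ThmMain}(b): a principal morphism needs $p\geq h$, and for $p=h$ the type is $A_{p-1}$ and the character is not that of a tilting module.
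\item Let $G=E_8$ and $p=29$. A subregular unipotent element has order $p$. By \cite[Theorem~1.1]{Se}, it lies in the image of a morphism $\phi$ which has the same weights as in characteristic zero and makes $\Lie(G)$ tilting. The $m$ are $1,5,7,9,11,13,14,17,19,23$ \cite{Dy}, so the image has spins $1,7,13$.
\end{enumerate}
In both cases $\Lie(G)$ has a non-degenerate invariant form, so the image is good or zero.

We have $\Lie_p(\SL_{n+1})=\fsl(L_n)$, which is multiplicity-free. Its summands of odd spin form a subalgebra $\fk_n$, equal to $\Lie_p(\SO_{n+1})$ for $n$ even and to $\Lie_p(\Sp_{n+1})$ for $n$ odd.

\begin{lemma}\label{LemSpin3}
Let $M\subseteq\fsl(L_n)$ be a summand of spin $x\geq2$. Then $[M,M]$ has a component of spin 3 if and only if $5C_x\neq12C_{n/2}+6$ in $\bk$.
\end{lemma}

\begin{proof}
The map $F(v,v',w)=v'(v(w))$ on $M\otimes M\otimes L_n$ is an eigenvector of $K_{13}-\Sigma/2$ with eigenvalue $-C_x$, and $\tau F-F$ is the action of $[v,v']$. Its $e_3$-coordinate is a non-zero multiple of $R_3(-C_x)$. Now apply (\ref{EqR3}).
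\end{proof}

\begin{prop}\label{PropTypeA}
A subalgebra of $\fsl(L_n)$ which contains $M_0$ and has length at least 3 has a summand of spin 3, and equals $\fk_n$ or $\fsl(L_n)$.
\end{prop}

\begin{proof}
Let $S$ be its set of spins. Two elements of $S\setminus\{1\}$ have different Casimir values, so $3\in S$ by Lemma~\ref{LemSpin3}. After tensoring $L_n$ with $L_{p-2}$ if necessary, we have $n\leq(p-3)/2$. Then $\fsl(L_n)$ has spins $y=1,\dots,n$, with highest weight vectors $e^y\in\mathrm{End}(V_n)$, where $e,f$ are the standard generators of $\fsl_2$. For $1\leq y\leq n-2$ the triple $(3,y,y+2)$ is admissible, and
\[[e^3,[f,e^y]]=6y\,e^{y+2}\neq0.\]
So the cubic form is non-zero on these three summands, and $y\in S$ if and only if $y+2\in S$.
\end{proof}

\begin{theorem}\label{ThmSub}
Let $\fs\subseteq\Lie_p(G)$ be a subalgebra containing $M_0$. Then either $\fs$ is good of length at most 3, or $\fs\cong\Lie_p(K)$ for a simple algebraic group $K$.
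\end{theorem}

This is proved in the next two subsections. Outside type $D$, the algebra $\fg=\Lie_p(G)$ is multiplicity-free, so $\fs$ is automatically good.

\subsection{Classical types}
Proposition~\ref{PropTypeA} settles types $A$, $B$ and $C$. For $G=\SO_{2m+2}$ with $m\geq3$ we have $\fg=\fk\oplus\fp$, where $\fp=L_{2m}$ and $\fk=\fso(\fp)=\fk_{2m}$, and $[\fp,\fp]\subseteq\fk$. If $\fs$ has length at least 4, then $\fs\cap\fk$ has length at least 3 and so equals $\fk$. Thus $\fs$ is $\fk$ or $\fg$.

It remains to see that the form is non-degenerate on $\fs$. If not, its radical is an ideal $J$ of $\fs$, and $J$ is the graph of a non-zero morphism $\rho:\fp\to\fk$. Consider the Jacobi identity of the Lie algebra $J\cong L_{2m}$. The index $u=1$ is free and $R_1(-C_m)\neq0$, so $F=0$ and $[J,J]=0$. Taking $\fp$-components gives $\rho(v)v'=\rho(v')v$, contradicting Lemma~\ref{LemElem}(ii).

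\subsection{Exceptional types}
Let $S$ be the set of spins of $\fs$, and $T$ the set of remaining spins of $\fg$. We may assume that $|S|\geq4$ and $T\neq\emptyset$.

If $|T|=1$, then $\fs^\perp$ is a simple object and an $\fs$-module. By (\ref{EqSum}), every summand of $\fs$ acts non-trivially on it, so $\fs$ embeds in $\fsl(\fs^\perp)$. Proposition~\ref{PropTypeA} gives $3\in S$, but 3 is not an exponent of an exceptional group. Hence $|T|\geq2$, and $\fg$ has length at least 6. By Section~\ref{SecImages}, this leaves the following cases.
\[\begin{array}{lll}
E_6,&p\geq29,&\text{exponents }1,4,5,7,8,11;\\
E_7,&p\geq37,&\text{exponents }1,5,7,9,11,13,17;\\
E_8,&p\geq53,&\text{exponents }1,7,11,13,17,19,23,29.
\end{array}\]
Every exponent is a spin of $\fg$, except $29$ for $E_8$ with $p=59$, and $23,29$ for $E_8$ with $p=53$. We call these two cases \textbf{special}.

Write the sum of the positive coroots as $\sum r_i\alpha_i^\vee$, so that the principal $\fsl_2$ is generated by $e=\sum e_i$ and $f=\sum r_if_i$. Identify an element $t$ of the Cartan subalgebra with the function $i\mapsto\alpha_i(t)$ on the Dynkin diagram. The weight zero vector of spin $x$ is an eigenvector of $\operatorname{ad}e\operatorname{ad}f$, that is, a solution $\varphi_x$ of
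\begin{equation}\label{EqEigen}
2r_i\varphi_x(i)-\sum_{j\text{ adjacent to }i}r_j\varphi_x(j)=C_x\varphi_x(i).
\end{equation}
Take $\varphi_x$ integral and non-zero modulo $p$, with $\varphi_1=1$, and put
\[\Theta(x,y,z)=\sum_ir_i\varphi_x(i)\varphi_y(i)\varphi_z(i).\]
Up to a non-zero constant this is $\langle[\varphi_x,[\varphi_y,e]],[\varphi_z,f]\rangle$, a value of the cubic form on $V_{2x}\otimes V_{2y}\otimes V_{2z}$. So it vanishes unless the triangle inequalities hold. Since $\fs$ is a subalgebra, we also have
\begin{equation}\label{EqClosed}
\Theta(x,y,z)=0\text{ in }\bk\quad\text{whenever }x,y\in S,\ z\in T,\ x+y+z\leq p-2.
\end{equation}

The operator in (\ref{EqEigen}) is self-adjoint for the non-degenerate form $\sum r_i\varphi(i)\varphi'(i)$. Thus the coefficient of $\varphi_z$ in the pointwise product $\varphi_x\varphi_y$ is $\Theta(x,y,z)/\Theta(1,z,z)$. The denominator is a unit modulo $p$ whenever $C_z$ is a simple eigenvalue modulo $p$. This holds for all $z$ except $23$ and $29$ when $G=E_8$ and $p=53$.

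The table below, in Bourbaki's numbering, is checked by substitution in (\ref{EqEigen}) and in the definition of $\Theta$. None of its values of $\Theta$ is divisible by a prime in the relevant range.
{\footnotesize
\[\begin{array}{c|l|l}
E_6&r=(16,22,30,42,30,16)&\\
&\varphi_4=(5,0,2,0,-2,-5)&\Theta(4,4,5)=2^4\,3^2\,5\cdot17\\
&\varphi_5=(15,-15,1,-5,1,15)&\\\hline
E_7&r=(34,49,66,96,75,52,27)&\\
&\varphi_5=(-330,-120,-190,-85,62,300,650)&\Theta(5,7,7)=-2^5\,3^4\,5^3\,7^2\,23\cdot29\\
&\varphi_7=(1232,-592,224,-259,-280,-28,728)&\Theta(5,9,11)=2^5\,3^5\,5^2\,7\cdot11\cdot13\cdot29\\
&\varphi_9=(-90,540,30,45,-318,-450,650)&\\
&\varphi_{11}=(-528,-528,512,187,44,-330,220)&\\\hline
E_8&r=(92,136,182,270,220,168,114,58)&\Theta(7,7,11)=2^4\,3^4\,7\cdot11\cdot29\cdot31\cdot37\cdot41\\
&\varphi_7=(-182,-105,-128,-84,-14,103,280,532)&\Theta(7,7,13)=2^4\,3\cdot7^2\,11\cdot13\cdot31\cdot37\cdot43\\
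&\varphi_{11}=(8085,-1485,2310,-770,-2421,-3201,-1056,7524)&\Theta(7,11,11)=2^6\,3^2\,5^2\,7\cdot11\cdot13\cdot31\cdot37\cdot41\\
&\varphi_{13}=(-1365,1365,-15,455,-91,-871,-1001,1729)&\Theta(7,13,13)=2^6\,5^2\,7\cdot13\cdot17\cdot19\cdot37\cdot43\\
&\varphi_{19}=(1235,855,-1330,-342,323,665,-880,380)&\Theta(7,19,19)=-2^8\,3\cdot5\cdot7^2\,17\cdot19\cdot23\cdot31
\end{array}\]}

Let $a=5,5,7$ in the three types. Let $\mathcal A$ be the algebra of $\bk$-valued functions invariant under diagram automorphisms; for $E_6$ it has basis $\varphi_1,\varphi_5,\varphi_7,\varphi_{11}$. Distinct entries of $\varphi_a$ remain distinct modulo $p$, with the sole exception $280\equiv103\pmod{59}$ in $E_8$. So $\varphi_a$ generates $\mathcal A$, except in that one case, where it generates a subalgebra of dimension 7. Note also that $a+y+z\leq p-2$ for all distinct spins $y,z$ of $\fg$.

\emph{Suppose $a\in S$}, and let $U$ be the span of the $\varphi_y$ with $y\in S$. Outside the special cases, (\ref{EqClosed}) shows that $U$ is stable under multiplication by $\varphi_a$. Since $1\in U$, we get $\mathcal A\subseteq U$. As $|T|\geq2$, this forces $G=E_6$ and $S=\{1,5,7,11\}$, so $\fs=\Lie_p(F_4)$.

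In the special cases we find a $\varphi_7$-stable space containing 1 of dimension at most 6, which is impossible. For $p=59$ we have $|S|\leq5$, and we take $U+\bk\varphi_{29}$ if $23\in S$, and $U$ otherwise. For $p=53$ the table gives $11,13\in S$, so $S=\{1,7,11,13\}$. The products $\varphi_7\varphi_y$ with $y\in S$ involve only exponents up to 20, so $U$ itself is stable.

\emph{Suppose $a\notin S$}, and let $(y,z)=(7,11),(13,17),(23,29)$ in the three types. We claim that $y,z$ are not both in $S$. This is clear in the special cases. Otherwise, among the exponents occurring in $\mathcal A$, only $y$ and $z$ lie within distance $a$ of $z$. Since $\varphi_a$ generates $\mathcal A$, we must have $\Theta(a,y,z)\neq0$ in $\bk$, and (\ref{EqClosed}) gives the claim.

Finally apply (\ref{EqClosed}) to the table. For $E_6$ we get $4\notin S$. For $E_7$ we get $7\notin S$ and $\{9,11\}\not\subseteq S$. For $E_8$ we get $11,13,19\notin S$. In each type $|S|\leq3$, a contradiction. This proves Theorem~\ref{ThmSub}.

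\subsection{Deduction of Theorem~\ref{ThmMain}}
The zero algebra is $\Lie_p(\SL_{p-1})$. A non-zero based subalgebra of $\Lie_p(G')$ is not in $\sVec$, so it contains $M_0$, the unique copy of $L_2$. By Theorem~\ref{ThmSub} and Proposition~\ref{PropGood}, both parts of Theorem~\ref{ThmMain} now reduce to good algebras of length at most 3. Length 1 gives $\Lie_p(\SL_2)$. Lengths 2 and 3 are treated in Theorems~\ref{ThmTwo} and~\ref{ThmThree}, which do not use Theorem~\ref{ThmSub}.

\section{Lie algebras of length 2}\label{SecTwo}

Let $\fg$ be good of length 2 or 3, so that $p\geq7$. Write $x,y$ for the spins of $M_1,M_2$, and put
\[A=C_x,\qquad B=C_y,\qquad X=2x+1,\qquad Y=2y+1.\]
Terms involving $M_2$ are omitted in length 2. In the identity $(1111)$ the weights $XA$, $w_{111}$, $w_{112}$ sit at $\lambda=2-2A$, $-A$, $B-2A$. So (\ref{EqSum}) reads
\begin{equation}\label{EqOne}
Aw_{111}+(2A-B)w_{112}=\tfrac13XA(x-1)(x-2)(2x+3).
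\end{equation}
If no summand has spin 3, then $u=3$ is free. Apply Lemma~\ref{LemSum} to the polynomial
\[R_3(\lambda)+\tfrac15(A-2)(7A+6)\lambda=(\lambda+4)(\lambda^2-A^2),\]
which vanishes at $-A$. This gives
\begin{equation}\label{EqThree}
15(B-A)(B-3A)(B-2A+4)w_{112}=-XA(A-2)P(x),
\end{equation}
where
\[P(x)=XA(7A+6)-30(A-3)(3A-2)=(x^2-4)(x-5)(2x+3)(7x-3).\]

\begin{theorem}\label{ThmTwo}
A good Lie algebra of length 2 is determined by $x$, and is $\Lie_p(G)$ for one of the following:
\[\begin{array}{c|cccccc}
x&2&3&5&(p-3)/2&7&11\\
p&\geq7&\geq11&\geq17&\geq11&23&37\\
G&\SL_3&\Sp_4&G_2&\SO_{p-1}&E_7&E_8
\end{array}\]
\end{theorem}

\begin{proof}
Equation~(\ref{EqOne}) determines $\beta_{111}$ up to a sign, which is changed by the automorphism $-1$ of $M_1$. The listed groups give the listed spins by Section~\ref{SecImages}.

Suppose $x\notin\{2,3,5,(p-3)/2\}$. Then $w_{111}\neq0$, so $x$ is odd and $3x\leq p-2$. By (\ref{EqThree}), $p$ divides the even integer $7x-3$, and so $7x-3=2p$. In the identity $(1111)$ we then have $N=p-2-2x=(3x-7)/2$, which is odd. If $x>11$, both $N$ and $N-2$ are free, and Lemma~\ref{LemEnds}(iii) gives
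\[0=2-3A+4(x+1)^2=(x+2)(x+3),\]
which is false. So $x\leq11$, and $(x,p)$ is $(7,23)$ or $(11,37)$.
\end{proof}

\section{Lie algebras of length 3}\label{SecThree}

\begin{theorem}\label{ThmThree}
A good Lie algebra of length 3 is $\Lie_p(G,\phi)$ for one of the following, where $\phi$ is subregular for $E_8$ and principal otherwise:
\[\begin{array}{c|ccccc|cc}
(x,y)&(3,2)&(3,\frac{p-5}2)&(5,3)&(7,4)&(13,7)&(3,5)&(5,7)\\
p&\geq11&\geq11&\geq13&17&29&\geq17&23\\
G&\SL_4&\SO_{p-3}&\SO_7&E_6&E_8&\Sp_6&F_4
\end{array}\]
\end{theorem}

The first five columns arise when $\beta_{112}=0$, and the last two when $\beta_{112}$ and $\beta_{122}$ are both non-zero. We find the possible spins first and prove uniqueness afterwards.

\subsection{A polynomial constraint}
In the identity $(1122)$ the weights $w_{112},w_{122}$ sit at $\lambda=-B,-A$. So
\begin{equation}\label{EqMixed}
Bw_{112}+Aw_{122}=\tfrac13XYAB\neq0.
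\end{equation}
Suppose $3\notin\{x,y\}$. Then $w_{112}R_3(-B)+w_{122}R_3(-A)=0$, and eliminating $w_{112}$ with (\ref{EqR3}) and (\ref{EqMixed}) gives
\begin{equation}\label{EqW}
15(A-B)(A+B-8)w_{122}=-XYB(B-2)(5B-12A-6).
\end{equation}
Comparing this with (\ref{EqThree}), with the roles of $M_1$ and $M_2$ exchanged, we find that
\[\Phi(x,y)=X(5B-12A-6)(A-3B)(A-2B+4)-(A+B-8)P(y)\]
vanishes in $\bk$. We shall need ten rational values of this polynomial.
\[\begin{array}{c|l||c|l}
(x,y)&-\Phi(x,y)&(x,y)&-\Phi(x,y)\\\hline
(7,6)&2^9\,3^4\,5^2\,13&(1/6,-2/3)&5\cdot17\cdot43\cdot563/972\\
(11,10)&2^6\,3^3\,5\cdot13^2\,17\cdot23&(-1/6,-4/3)&19\cdot29\cdot1549/1944\\
(-3/2,-1/4)&3^2\,5^2\,7\cdot17^2\,29/2^{13}&(4/5,-7/5)&2^{14}\,3^2\,7\cdot11/5^7\\
(5,7)&2^6\,3^2\,7\cdot13^2\,23&(7/6,-2/3)&5^3\,11\cdot23\cdot29/216\\
(5,9)&2^7\,3^2\,5^3\,7\cdot11&(5/6,-4/3)&7\cdot11\cdot43\cdot59/486
\end{array}\]

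If $x=y$, we can arrange that $\beta_{112}=0$. Indeed, rotate the decomposition of $M_1\oplus M_2$ by $\zeta\in\SO_2\cong\bk^\times$. Relative to a common generator, $\beta_{112}$ and $\beta_{122}$ become odd Laurent polynomials in $\zeta$. By (\ref{EqMixed}), the sum of their squares is a non-zero constant. So $\beta_{112}\pm\sqrt{-1}\,\beta_{122}$ are non-zero multiples of $\zeta^{\pm m}$ for some odd $m$, and $\beta_{112}$ has a root in $\bk^\times$.

After renumbering, it therefore suffices to treat two cases: either $\beta_{112}=0$, or $x<y$ and $\beta_{112},\beta_{122}$ are both non-zero. In each case $\beta_{122}\neq0$, by (\ref{EqMixed}) in the first. Hence $x$ is odd and $x+2y\leq p-2$.

\subsection{The case $\beta_{112}=0$}
Here $M_0\oplus M_1$ is a good subalgebra, so $x$ is listed in Theorem~\ref{ThmTwo}. In the identity $(1122)$ only $\lambda=-A$ occurs, and every odd $u\neq1,x$ is free.

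Let $x=3$, so that $p\geq11$ and $N=\min(6,2y,p-8,p-2-2y)$. If $N\geq5$ then $R_5(-12)=0$. Since $R_N(-12)\neq0$ we get $N=6$, and then (\ref{EqRec}) gives $0=R_7(-12)=9R_6(-12)$, a contradiction. So $N\leq4$. Together with $3+2y\leq p-2$, this means $y=2$ or $y=(p-5)/2$.

Let $x\geq5$. Then $R_3(-A)=0$, so $5A=12B+6$, and this determines $y$. For $x=5$ we get $y=3$. For $(x,p)=(7,23)$ and $(11,37)$ we get $y=6$ and $y=10$, which the table excludes. For odd $x=(p-3)/2\geq7$ we get $y=(p-1)/4$. Then $(x,y)=(-3/2,-1/4)$ in $\bk$, and the table gives $p\in\{17,29\}$. We have found the first five columns of the theorem.

\subsection{The case $\beta_{112},\beta_{122}\neq0$}\label{SecMixed}
Now $x$ and $y$ are odd, with $x<y<2x$. If $x=3$ then $y=5$ and $p\geq17$. If $x=5$, the table gives $y=7$ and $p=23$. We assume $x\geq7$ and derive a contradiction.

Consider the identities $(2221)$ and $(1112)$. In both, $u_0$ is $k=y-x\geq2$, we have $N\geq x$, and every odd $u\neq x,y$ in the range is free. Only $M_1$ and $M_2$ contribute to $F$, and $F\neq0$ because it has a part proportional to $\beta_{112}\beta_{122}$. So Lemma~\ref{LemEnds} applies, with $\sigma=-2B$ and $\sigma=-2A$ respectively.

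\emph{Suppose $y\leq2x-5$}, so that $k+1$ and $k+3$ are free. Put $q=x(y+1)$, and note that $C_k=A+B-2q$. For $(2221)$ we have
\[\{\ell_k,\ell_k'\}=\{-q,\,A-B-q\},\qquad(2k+3)\gamma_{k+1}=q(Y^2-(k+1)^2).\]
For $(1112)$ the same holds with $A,B$ exchanged and $X$ in place of $Y$. So Lemma~\ref{LemEnds}(i) gives
\begin{align*}
(A-B-q)((k+2)^2-2B)&=Y^2-(k+1)^2,\\
(B-A-q)((k+2)^2-2A)&=X^2-(k+1)^2.
\end{align*}
The difference of these equations is
\[6(B-A)(x-1)(y+2)=0,\]
which is false. Hence $y=2x-1$ or $y=2x-3$. From now on we use $(2221)$, for which $N=\min(x+y,\,p-2-2y)$.

\emph{Suppose $N=x+y$.} Then $N-1$ and $N-3$ are free. We have $\{\ell_N,\ell'_N\}=\{xy,\,A-B+xy\}$ and $(2N-1)\gamma_N=xy(Y^2-N^2)$, so Lemma~\ref{LemEnds}(ii) gives
\[(A-B+xy)((N-1)^2-2B)=Y^2-N^2.\]
For $y=2x-3$ this says $(x-1)(x-2)(x-4)(x-5)=0$, which is false. For $y=2x-1$ it says $x(x-5)(x^2-5x+2)=0$, so $x^2=5x-2$. Now
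\[\Phi(x,2x-1)=-6(2x+1)(4x+1)(x-3)(21x^4-78x^3-x^2+146x-80).\]
The linear factors are non-zero, and the quartic reduces to $24(23x-11)$. Substituting $23x=11$ in $x^2=5x-2$ gives $86=0$, so $p=43$. But $p\geq x+3y+2\geq48$.

\emph{Suppose $N=p-2-2y$}, which is odd. If $N\neq x,y$ then $N$ is free. As $R_N$ is non-zero at every eigenvalue, both $M_1$ and $M_2$ must then contribute to $F$. So $\beta_{222}\neq0$, whence $3y\leq p-2$ and $N>y$. If $N>y+2$, then Lemma~\ref{LemEnds}(iii) gives $0=N^2-2B=2(y+1)(y+2)$, which is false.

Thus $N\in\{x,y,y+2\}$. Since $p=N+2y+2$ is prime, we have $p=6x-1$ or $6x+1$ when $y=2x-1$, and $p=5x-4$, $6x-7$ or $6x-5$ when $y=2x-3$. In this order, the five possibilities give the five points $(x,y)$ in the right half of the table. Since $p\geq31$, the third and fourth are excluded. Since $x$ is odd, the first, second and fifth have $p\equiv5,7,1\pmod{12}$ respectively. No prime factor above 29 of the corresponding entry has that residue. This is the required contradiction.

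\subsection{Uniqueness and existence}
We claim that each column of the theorem allows at most one algebra. First, $w_{122}$ is determined. In the first five columns this follows from (\ref{EqMixed}), and in the last from (\ref{EqW}).

For $(x,y)=(3,5)$ we have $R_3(-B)=0$. The $e_3$-coordinate of $(1122)$ therefore says that $\beta_{111}\beta_{122}$ is a fixed multiple of $w_{122}$. As $\beta_{122}\neq0$, we get $w_{111}=\kappa w_{122}$, with $\kappa$ depending only on $p$. Equations~(\ref{EqOne}) and (\ref{EqMixed}) give $5w_{111}+w_{122}=980$. So $(5\kappa+1)w_{122}=980\neq0$, which again determines $w_{122}$.

Now (\ref{EqMixed}), (\ref{EqOne}) and the analogue of (\ref{EqOne}) for $M_2$ determine $w_{112}$, $w_{111}$ and $w_{222}$. So each $\beta_{ijk}$ is known up to sign. The coordinates of $(1122)$ at $u=x$ and $u=y$ determine the products $\beta_{111}\beta_{122}$ and $\beta_{112}\beta_{222}$, the latter being zero if $x=y$. The remaining signs are absorbed by the automorphisms $-1$ of $M_1$ and of $M_2$. This proves the claim.

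By Section~\ref{SecImages}, each $\Lie_p(G,\phi)$ in the theorem is good and has the stated spins, so it belongs to some column. The only columns with the same underlying object are $(5,3)$ and $(3,5)$, for $p\geq17$. They differ in whether $[L_{10},L_{10}]$ has a component of spin 3. The number $5C_5-12C_{n/2}-6$ equals $0$ for $n=6$ and $39$ for $n=5$. By Lemma~\ref{LemSpin3}, $\Lie_p(\SO_7)=\fk_6$ belongs to the first of these columns and $\Lie_p(\Sp_6)=\fk_5$ to the second. This proves Theorem~\ref{ThmThree}, and with it Theorem~\ref{ThmMain}.

\end{document}
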